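\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\DeclareMathOperator{\Var}{Var}

\title[The GFP-SQ equivalence without a correlation assumption]{The Optimized Franz-Parisi Criterion and SQ Lower Bounds:\\ Equivalence without a Correlation Assumption}
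\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Misiakiewicz, Zadik and Zhang (2025) proved that a generalized Franz-Parisi (GFP) criterion is equivalent to Statistical Query (SQ) hardness for detection tasks that obey a correlation inequality and remain information-theoretically hard with a growing number of samples. They argued that both hypotheses are needed. We prove the equivalence with no correlation inequality. We also show that, for any task, a weak bound on the $\chi^2$-divergence of \emph{two} samples is enough to turn GFP-hardness with runtime $q$ and $m$ samples into a lower bound of $q^{\Omega(1)}$ queries against SQ algorithms with $\Omega(m/\log q)$ samples. Under the correlation inequality, the same parameters hold for the statistical dimension. Both the logarithm and the number two are optimal.

Without the correlation inequality, the statistical dimension obeys a different law. For likelihood ratios of bounded norm and $\log q=m^{o(1)}$, GFP-hardness implies $(q^{\gamma},m^{1-\gamma-o(1)})$-SQ hardness for each $\gamma\in(0,1)$. A construction from rank-metric codes shows that it does not imply $(q^{\gamma},m^{1-\gamma/4})$-SQ hardness.
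\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In many high-dimensional detection problems, the best known efficient test needs far more samples than an unrestricted test. Much of the evidence that such gaps are inherent comes from two sources. One is lower bounds against restricted algorithms, chiefly low-degree (LD) polynomials \cite{KWB} and statistical query (SQ) algorithms \cite{Kearns,FGRVX}. The other is the study of free-energy landscapes in statistical physics, where the Franz-Parisi potential \cite{FP} is a standard tool.

Recent work explains why these predictions tend to agree. Brennan et al.\ \cite{BBHLS} connected SQ and LD hardness. Bandeira et al.\ \cite{BEHSWZ} defined a Franz-Parisi criterion and proved it equivalent to LD hardness for Gaussian additive models. Tsirkas, Wang and Zadik \cite{TWZ} obtained a counterpart for estimation. For detection, the most general result we know is due to Chen, Misiakiewicz, Zadik and Zhang \cite{CMZZ}, and it is the one we improve.

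The setting is \textbf{a ``$\PP$ versus $\QQ$'' task}. One observes $m$ independent samples, either from a null distribution $\QQ$, or from $\PP_u$ for a hidden signal $u$ drawn once from a prior $\pi$. Write $L_u=\mathrm d\PP_u/\mathrm d\QQ$, and let $u,v$ be independent draws from $\pi$. The two notions of hardness are as follows. In both, $q$ stands for runtime.

\begin{definition}[GFP hardness \cite{CMZZ}]\label{def:GFP}
Let $G$ be a finite group that acts on the signals and preserves $\pi$. A task is $(q,m,\eps)$-GFP$_G$ hard if
\[
\textbf{GFP}_G:\qquad \inf_{A}\ \EE\big[\langle L_u,L_v\rangle_\QQ^{\,m}\,\ind_A\big]\le 1+\eps ,
\]
where $A$ ranges over the $G^2$-invariant events with $\pi^2(A)\ge1-q^{-2}$. When $G$ is trivial we say \emph{GFP hard}.
\end{definition}

\begin{definition}[SQ hardness \cite{FGRVX,BBHLS}]\label{def:SQ}
A task is $(q,m)$-SQ hard if
\[
\textbf{SQ:}\qquad \sup_{B:\,\pi^2(B)\ge q^{-2}}\EE\big[\,|\langle L_u,L_v\rangle_\QQ-1|\ \big|\ B\big]\le\frac1m .
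\]
\end{definition}

This is the statistical dimension condition, which implies a lower bound against SQ algorithms. SQ-hardness easily implies GFP-hardness. The main theorem of \cite{CMZZ} (Theorems 1.4 and 3.7 there) is a converse under two hypotheses. The first is a correlation inequality, recalled as Assumption~\ref{ass:corr}; for the trivial group it says that $\langle L_u,L_v\rangle_\QQ\ge1$ for all $u,v$. The second is that the $\chi^2$-divergence is bounded with $m_{\rm IT}$ samples. Then, for $q\ge m^{m_{\rm IT}}$, GFP-hardness implies
\begin{equation}\label{eq:old}
\big(m^{\delta m_{\rm IT}},\ m^{1-O(\delta)}/m_{\rm IT}\big)\text{-SQ hardness.}
\end{equation}
The runtime here is superpolynomial only if $m_{\rm IT}\to\infty$. Section 6.2 of \cite{CMZZ} presents examples to argue that the correlation inequality and the growth of $m_{\rm IT}$ are both necessary.

\subsection{Main Contributions}

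We show that either hypothesis can be dropped, provided that in the second case a weak two-sample bound is kept. We also determine how the best possible conclusion depends on the correlation inequality.

\begin{theorem}[Informal]\label{thm:informal}
Let $m\to\infty$, $q=m^{\omega(1)}$ and $\log q=m^{o(1)}$, and consider any $(q,m,O(1))$-GFP hard task.
\begin{enumerate}
\item If the $\chi^2$-divergence is bounded for some growing number of samples, the task is $(m^{\omega(1)},m^{1-o(1)})$-SQ hard.
\item If the $\chi^2$-divergence of two samples is at most $q^{2-\Omega(1)}$, every SQ algorithm with $cm/\log q$ samples needs $q^{\Omega(1)}$ queries, for a constant $c>0$. If the correlation inequality also holds, with $|G|=O(1)$, the task is $(q^{\Omega(1)},\Omega(m/\log q))$-SQ hard.
\item If $\sup_u\|L_u\|_\QQ=O(1)$, the task is $(q^\gamma,m^{1-\gamma-o(1)})$-SQ hard for each $\gamma\in(0,1)$. For each such $\gamma$ there are tasks of this kind that are not $(q^\gamma,m^{1-\gamma/4})$-SQ hard.
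\end{enumerate}
\end{theorem}

Let us comment on each part.

\begin{enumerate}
\item \emph{No correlation inequality is needed.} Theorem~\ref{thm:main} gives \eqref{eq:old} without it. It also needs no group, no parity condition on $m$, and no regularity of the overlap distribution. This is consistent with the examples of \cite{CMZZ}, whose $\chi^2$-divergence is already huge with one sample.

\item \emph{Two samples give a lossless bound.} Compared with \eqref{eq:old}, Theorem~\ref{thm:lossless} gives a runtime that is no longer capped by $m^{O(m_{\rm IT})}$, and it removes the factor $m^{O(\delta)}$. The remaining logarithm is necessary, and one sample does not suffice (Section~\ref{sec:discussion}).

\item \emph{The common strengthening of the first two parts is false.} One would like $(q^{\Omega(1)},m/\log q)$-SQ hardness with no correlation inequality. Theorem~\ref{thm:exponent} disproves this, and finds the best runtime exponent for a loss of $m^\beta$ in the sample size. It is exactly $1$ for $\beta>1/2$. For $\beta<1/2$ we determine it only up to a factor of at most $4$.
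\end{enumerate}

Along the way we show that GFP-hardness implies LD hardness at the \emph{same} sample size (Appendix~\ref{app:LD}). The corresponding result in \cite[Appendix A.4]{CMZZ} needs the correlation inequality and loses a factor of the degree.

Several of our tools come from earlier work. Bandeira et al.\ \cite{BEHSWZ} compare the exponential with its odd Taylor polynomials, and we do the same for $(1+x)^m$. The passage from low degree to statistical dimension is from \cite{BBHLS}, and the passage to query lower bounds is from \cite{FGRVX}. Nonnegative odd moments are also used to control a lower tail by an upper tail in the work of Kelley and Meka \cite{KM}. Our counterexamples are built from the codes of Delsarte \cite{Delsarte} and Gabidulin \cite{Gabidulin} and the arcs of Denniston \cite{Denniston}.

\section{Setting and Definitions}

We assume that $L_u(y)$ is jointly measurable and that $L_u\in L^2(\QQ)$ for each $u$. Unless otherwise indicated, $\Pr$ and $\EE$ refer to $(u,v)\sim\pi^2$. Put
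\[
K(u,v)=\langle L_u,L_v\rangle_\QQ\ge0,\qquad X(u,v)=K(u,v)-1=\langle L_u-1,L_v-1\rangle_\QQ ,
\]
and $X_+=\max(X,0)$. The $\chi^2$-divergence of $h$ samples is
\[
\chi^2_h:=\chi^2\big(\EE_u\PP_u^{\otimes h}\,\|\,\QQ^{\otimes h}\big)=\EE K^h-1 .
\]
We allow real $q\ge1$ in both definitions, and real $m>0$ in Definition~\ref{def:SQ}. SQ-hardness becomes stronger as either parameter grows.

The group in Definition~\ref{def:GFP} matters little. GFP$_G$-hardness trivially implies GFP-hardness. Conversely, intersecting the $|G|^2$ translates of an event shows that $(q,m,\eps)$-GFP hardness implies $(q/|G|,m,\eps)$-GFP$_G$ hardness. We therefore state everything for the trivial group.

We call $A$ a \emph{witness} if $\Pr(A^c)\le q^{-2}$ and $\EE[K^m\ind_A]\le1+\eps$. In proofs we assume that a witness exists. If the infimum is not attained, argue with $\eps'>\eps$ and let $\eps'\downarrow\eps$ in the resulting bound on $X$.

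An \emph{SQ algorithm} makes adaptive queries $\phi$, which are $[0,1]$-valued functions of one sample. If $a$ is the mean of $\phi$ under the input distribution, the oracle $\VSTAT(m)$ may return any number within $\max\{1/m,\sqrt{a(1-a)/m}\}$ of $a$. The algorithm has \emph{advantage at most $\alpha$} if, for some valid oracle, its acceptance probabilities under the null and planted hypotheses differ by at most $\alpha$.

\section{Main Results}

\subsection{The assumptions}

The correlation inequality of \cite{CMZZ} is the following. Among our positive results, only Theorem~\ref{thm:lossless}(2) uses it.

\begin{assumption}[{\cite[Assumption 3.1]{CMZZ}}]\label{ass:corr}
A finite $\pi$-preserving group $G$ satisfies $\sum_{g,g'\in G}X(gu,g'v)^k\ge0$ for all $u,v$ and all $k\in\NN$.
\end{assumption}

GFP-hardness says nothing about the discarded event, so some control of it is required. We measure this by
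\begin{equation}\label{eq:R}
R_h:=\big((2+\chi_h^2)\,q^2\big)^{1/h}\quad(h=2,3,\dots),\qquad R_\infty:=\sup_u\|L_u\|_\QQ^2 .
\end{equation}
In each statement below, $h\in\{2,3,\dots,\infty\}$ is any index with $R_h<\infty$. Finally, set
\begin{equation}\label{eq:kappa}
\kappa:=\frac{2\log q}{\log\big((m+1)R_h\big)} .
\end{equation}
If $\chi_h^2=O(1)$, then $\kappa$ has the order of $\min\{h,\log q/\log m\}$.

\subsection{The GFP-SQ equivalence}

\subsubsection{General tasks}

\begin{theorem}[GFP and SQ equivalence]\label{thm:main}
The following hold for every ``$\PP$ versus $\QQ$'' task.
\begin{enumerate}
\item If the task is $(q,m)$-SQ hard, it is $(q,m',e^{m'/m}-1)$-GFP hard for every $m'\in\NN$.
\item If the task is $(q,m,\eps)$-GFP hard, then for every even $t$ with $2\le t\le\min\{m,\kappa-1\}$ and every $s\ge1$, it is $(s,m')$-SQ hard with
\[
m'=\frac{m}{t\,\big((1+\eps)s^2\big)^{1/t}} .
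\]
\end{enumerate}
\end{theorem}

Part (1) is essentially in \cite{CMZZ}, and part (2) is the new direction. The proof is in Appendix~\ref{app:main}. The difficulty is that GFP-hardness constrains only the upper tail of $X$, while SQ-hardness concerns $|X|$. Assumption~\ref{ass:corr} compares the two tails pointwise. We use instead that $\EE X^j\ge0$ for all $j$, which holds in every task.

\begin{corollary}\label{cor:asymp}
Let $m\to\infty$, and suppose that $\chi^2_h=O(1)$ for some $h\to\infty$. Then the task is $(m^{\omega(1)},m^{1-o(1)},O(1))$-GFP hard if and only if it is $(m^{\omega(1)},m^{1-o(1)})$-SQ hard.
\end{corollary}

\begin{proof}
One direction is part (1). In the other direction $\kappa\to\infty$. Apply part (2) with an even $t\to\infty$ such that $t\le\min\{\kappa-1,\log m\}$, and with $s=m^{\sqrt t}$.
\end{proof}

\begin{remark}
Suppose that $h=m_{\rm IT}\le m$ is large, $\chi^2_h=O(1)$ and $q\ge m^h$. Then $\kappa\ge(2/3-o(1))h$. Taking an even $t\in[h/2,\kappa-1]$ and $s=m^{\delta h}$ gives $m'\ge m^{1-4\delta}/((1+\eps)h)$. This is \eqref{eq:old}.
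\end{remark}

\subsubsection{A lossless equivalence}

\begin{theorem}\label{thm:lossless}
Suppose that a task is $(q,m,\eps)$-GFP hard. Let $s\ge1$ satisfy
\begin{equation}\label{eq:s}
s^2\le\frac{q^2}{mR_h}\qquad\text{and}\qquad\Lambda:=\log\big((2+\eps)s^2\big)<m .
\end{equation}
\begin{enumerate}
\item Every algorithm making $T$ queries to $\VSTAT(m/(8\Lambda))$ has advantage at most $2T/s$.
\item If Assumption~\ref{ass:corr} holds and $|G|\le s$, the task is $(s/|G|,\,m/(4\Lambda))$-SQ hard.
\end{enumerate}
Conversely, any task that is $(s,m/\log(es))$-SQ hard for all $1\le s\le q$ is $(q,m,2e-1)$-GFP hard.
\end{theorem}

The proof is in Appendix~\ref{app:lossless}. If $\chi_2^2\le q^{2-c}$ with $0<c\le2$, the first condition in \eqref{eq:s} allows $s=q^{c/4}/\sqrt{2m}$. If $R_\infty=O(1)$, it allows $s=\Omega(q/\sqrt m)$.

\begin{remark}
Suppose that Assumption~\ref{ass:corr} holds with $|G|=O(1)$, that $\chi_2^2\le q^{2-c}$, and that $q=m^{\omega(1)}$ and $\log q=o(m)$. Then $(q,m,O(1))$-GFP hardness implies $(s,\Omega(m/\log(es)))$-SQ hardness for all $s\le q^{c/8}$. This in turn implies $(q^{c/8},\Omega(m),O(1))$-GFP hardness. So the round trip costs only constant factors in $m$ and in $\log q$.
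\end{remark}

\subsubsection{The trade-off for general tasks}

We now ask how much of the loss in Theorem~\ref{thm:main}(2) is real. First, the runtime is almost fully preserved once the sample size drops to about $\sqrt m$.

\begin{theorem}\label{thm:sqrt}
Suppose that a task is $(q,m,\eps)$-GFP hard and $M:=R_\infty<\infty$. If $q\ge3Mm$ and $\Lambda:=\log((2+\eps)q^2)<m$, then the task is
\[
\Big(\frac{q}{3Mm},\ \frac14\sqrt{\frac{m}{M\Lambda}}\Big)\text{-SQ hard.}
\]
\end{theorem}

To describe the whole trade-off, consider sequences of tasks with $R_\infty=O(1)$ and parameters $m\to\infty$, $q=m^{\omega(1)}$, $\log q=m^{o(1)}$. Call $(\beta,\gamma)\in(0,1)^2$ \emph{achievable} if every such sequence that is $(q,m,O(1))$-GFP hard is eventually $(q^\gamma,m^{1-\beta})$-SQ hard. Let $\gamma^*(\beta)$ be the supremum of the $\gamma$ for which $(\beta,\gamma)$ is achievable.

\begin{theorem}\label{thm:exponent}
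For $1/2<\beta<1$ we have $\gamma^*(\beta)=1$. For $0<\beta<1/2$,
\[
\beta\ \le\ \gamma^*(\beta)\ \le\ \min\Big\{4\beta(1-\beta),\ \frac12\Big\}.
\]
\end{theorem}

Thus $\gamma^*(\beta)=\Theta(\beta)$ as $\beta\to0$, and $\gamma^*$ jumps from $1/2$ to $1$ at $\beta=1/2$. These two theorems are proved in Appendices~\ref{app:sqrt} and~\ref{app:exponent}.

\section{Examples}

Theorem~\ref{thm:main} gives the conclusion of Corollary~\ref{cor:asymp} whenever $\kappa\to\infty$. For $q=m^{\omega(1)}$ it is enough that $R_\infty=q^{o(1)}$. This condition does not involve the prior, so it frees the examples of \cite{CMZZ} from their symmetry and convexity requirements.

\subsection{Gaussian additive models}
Let $\QQ=\mathcal N(0,I_n)$ and $\PP_u=\mathcal N(\lambda u,I_n)$ with $\|u\|=1$. Then $K=e^{\lambda^2\langle u,v\rangle}$ and $R_\infty=e^{\lambda^2}$. The equivalence holds for every prior as soon as $\lambda^2=o(\log q)$. Assumption~\ref{ass:corr} can fail here for every group. For instance, if $\pi$ consists of atoms of distinct masses, a $\pi$-preserving group fixes each atom, and one negative overlap violates the assumption.

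\subsection{Non-Gaussian component analysis and single-index models}
In both families $K=1+\sum_{i\ge1}\nu_i^2\langle u,v\rangle^i$ for suitable coefficients $\nu_i$ \cite[Sections 4.3 and 4.4]{CMZZ}. The equivalence holds for every prior on the sphere if $\sum_i\nu_i^2\le q^{o(1)}$.

\subsection{Truncation by arbitrary sets}
Let $\PP_S=\QQ(\,\cdot\mid S)$ for a random set $S$. For symmetric convex sets and Gaussian $\QQ$, Assumption~\ref{ass:corr} is supplied in \cite{CMZZ} by Royen's Gaussian correlation inequality \cite{Royen}. Since $\|L_S\|_\QQ^2=1/\QQ(S)$, the equivalence in fact holds for every null distribution and every prior on sets of measure at least $q^{-o(1)}$.

\section{GFP-hardness does not always give lossless SQ-hardness}\label{sec:rank}

To bound $\gamma^*$ from above, we need a task in which $X$ is very rarely large and positive, but much more often large and negative. We use two families of bilinear forms. Within a family, all differences have nearly full rank. Across the two families, differences have low rank at least as often as random matrices do. Opposite labels then make the cross correlations negative.

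Let $p$ be a power of $2$, let $1\le j\le d\le\ell$, and let $\FF=\FF_{p^\ell}$. Let $\psi(z)=(-1)^{\mathrm{Tr}_{\FF/\FF_2}(z)}$. The Delsarte-Gabidulin code is the additive group of $\FF_p$-linear maps
\[
\cG=\Big\{x\mapsto\sum_{i=0}^{j-1}c_ix^{p^i}\ :\ c_i\in\FF\Big\}.
\]
Fix an $\FF_p$-linear map $w:\FF\to\FF$. Under $\QQ$, a sample $(x,y,b)$ is uniform on $\FF\times\FF\times\{\pm1\}$. A signal $u=(f,\sigma)$ is uniform on
\[
\big(\cG\times\{+1\}\big)\ \cup\ \big((w+\cG)\times\{-1\}\big),
\]
and $L_u(x,y,b)=1+\sigma b\,\psi(yf(x))$. In other words, under $\PP_u$ the pair $(x,y)$ is uniform and $b=\sigma\psi(yf(x))$.

\begin{theorem}\label{thm:rank}
Let $m=p^{\ell-j}$ and $q=p^{\ell j/2}$. For a suitable $w$, this task has the following properties.
\begin{enumerate}
\item $R_\infty=2$, and $\chi^2_h\le2$ for all $h\le\min\{m,2\log_2q\}$.
\item It is $(q,m,1)$-GFP hard.
\item It is not $(2p^{d^2/2},m')$-SQ hard for any $m'>p^{\ell-d}$.
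\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rank}. The choice $j\approx\ell\beta/(1-\beta)$, $d\approx2\beta\ell$ gives $\gamma^*(\beta)\le4\beta(1-\beta)$. For $p=2$ we get $q=m^{\Theta(\log m)}$. By letting $p$ grow, we can make $\log q/\log m$ diverge as slowly as we wish. Theorem~\ref{thm:lossless}(1) still applies to these tasks, so the loss belongs to Definition~\ref{def:SQ} and does not help any SQ algorithm.

\section{Discussion of the assumptions}\label{sec:discussion}

Three examples show that the remaining losses and hypotheses have a reason. The first two satisfy Assumption~\ref{ass:corr} with the trivial group.

\subsection{Necessity of the logarithm}
Let $u$ be uniform on $[N]$, let $\QQ$ be uniform on $\{\pm1\}^N$, and let $L_u(x)=1+\mu x_u$ with $0<\mu<1$. Then $X=\mu^2\ind_{u=v}$. For $m=\lfloor\mu^{-2}\log N\rfloor$ we have $\EE K^m\le2$, so the task is $(q,m,1)$-GFP hard for every $q$.

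The event $\{u=v\}$ shows that it is not $(\sqrt N,m')$-SQ hard for $m'>\mu^{-2}$. Moreover, the $N$ queries $\ind_{x_i=1}$ to $\VSTAT(16/\mu^2)$ solve it. So the factor $\Lambda$ in Theorem~\ref{thm:lossless} has the right order.

\subsection{Necessity of the two-sample bound}
Let $c=1-2^{-1/2}$ and let $u$ be uniform on $[N]$. On $\{0,1,\dots,N\}$, put
\[
\QQ(0)=\tfrac12,\qquad \QQ(i)=\tfrac1{2N}\quad(i\ge1),\qquad \PP_u(0)=1-c,\qquad \PP_u(u)=c .
\]
Then $X=2c^2N\,\ind_{u=v}$. With $q=\sqrt N$, the task is $(q,m,0)$-GFP hard for every $m$. Also $\chi_1^2=2c^2<1$ and $\chi_2^2=4c^2+4c^4N\le q^2$.

However $\EE|X|=2c^2>1/6$, so the task is not $(1,6)$-SQ hard. One query to $\VSTAT(100)$, the indicator of $0$, solves it. Hence a one-sample bound does not suffice, and the condition $\chi_2^2\le q^{2-\Omega(1)}$ cannot be relaxed to $\chi^2_2\le q^2$.

\subsection{Three samples do not suffice for general tasks}
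If $\chi_4^2=O(1)$, $q\ge m^7$ and $m$ is large, then Theorem~\ref{thm:main} applies with $t=2$. It gives $(s,\Omega(m/s))$-SQ hardness when $\eps=O(1)$. With three samples and without Assumption~\ref{ass:corr}, even this fails, however large $q$ is.

\begin{proposition}\label{prop:arc}
Let $m\ge2$ and $P\ge2m$ be powers of $2$. There is a task with $\chi_3^2\le8$ that is $(P^{3/2},m,3)$-GFP hard, but not $(2\sqrt m,m')$-SQ hard for any $m'>1$.
\end{proposition}

The proof is in Appendix~\ref{app:arc}.

\section{Conclusion}

The GFP-SQ equivalence does not rest on a correlation inequality. What that inequality provides is a lossless conversion to the statistical dimension, and for lower bounds against SQ algorithms it is not needed even for that. We leave three questions open.

\begin{enumerate}
\item \emph{(The exact exponent)} What is $\gamma^*(\beta)$ for $\beta<1/2$? Our bounds agree only in the limit $\beta\to1/2$.
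\item \emph{(Larger runtimes)} The tasks of Section~\ref{sec:rank} have $q\le m^{O(\log m)}$. Is Theorem~\ref{thm:main} also tight, up to a constant in the exponent, for larger $q$?
\item \emph{(The number of samples)} Does Corollary~\ref{cor:asymp} hold with a fixed $h$? By Proposition~\ref{prop:arc}, $h$ would have to be at least $4$.
\end{enumerate}

\appendix

\section{Equivalence between LD and GFP}\label{app:LD}

When $\chi^2_k<\infty$, define
\[
\LD(m,k):=\sum_{j=0}^k\binom mj\,\EE X^j .
\]
By \cite[Claim 3.3]{BBHLS}, this is the squared norm of the projection of the $m$-sample likelihood ratio onto sums of functions of at most $k$ samples each. In particular, it bounds the squared norm of the usual degree-$k$ likelihood ratio. We begin with two basic facts.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $\chi^2_j<\infty$, then $\EE X^j\ge0$.
\item If $\Pr(B)\le q^{-2}$ and $1\le k\le h$ is an integer, then $\EE[\max(1,K)^k\ind_B]\le q^{-2}R_h^k$.
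\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $S\subseteq[j]$ let $\bar L_S(y_1,\dots,y_j)=\EE_u\prod_{i\in S}L_u(y_i)$. By Tonelli's theorem, $\langle\bar L_S,\bar L_{S'}\rangle=\EE K^{|S\cap S'|}<\infty$ in $L^2(\QQ^{\otimes j})$. Therefore
\[
0\le\Big\|\sum_S(-1)^{|S|}\bar L_S\Big\|^2=\EE\sum_{S,S'}(-1)^{|S|+|S'|}K^{|S\cap S'|}=\EE(K-1)^j .
\]

(2) If $h=\infty$, then $\max(1,K)\le R_\infty$ by Cauchy-Schwarz. Otherwise $\EE\max(1,K)^h\le2+\chi_h^2$. H\"older's inequality then gives the bound $(2+\chi^2_h)^{k/h}q^{-2(1-k/h)}=q^{-2}R_h^k$.
\end{proof}

\begin{proposition}[GFP and LD equivalence]\label{prop:LD}
The following hold for every task.
\begin{enumerate}
\item If the task is $(q,m,\eps)$-GFP hard, then for every odd $k\le\kappa$,
\[
\LD(m,k)\le1+\eps+q^{-2(1-k/\kappa)}\le2+\eps .
\]
\item If $\LD(m,k)\le1+\eps$ for an even $k$ with $2\le k\le m$ and $e^k\ge1+\eps$, then the task is $(e^{k/2}/\sqrt{1+\eps},\,m',\,2+2\eps)$-GFP hard for every integer $1\le m'\le m/6$.
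\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:R} and \eqref{eq:kappa} we have $k\le\kappa<h$, so the first $k$ moments of $X$ exist. Let $T_k(x)=\sum_{j\le k}\binom mjx^j$. We claim that
\begin{equation}\label{eq:taylor}
T_k(x)\le(1+x)^m\qquad\text{for all }x\ge-1 .
\end{equation}
For $k\ge m$ this is an equality. For $k<m$, Taylor's theorem shows that the right side minus the left equals $\binom m{k+1}(1+\xi)^{m-k-1}x^{k+1}$ for some $\xi$ between $0$ and $x$. This is nonnegative because $k+1$ is even.

Let $A$ be a witness. By \eqref{eq:taylor}, $\EE[T_k(X)\ind_A]\le1+\eps$. Since $|X|\le\max(1,K)$ and $\sum_{j\le k}\binom mj\le(m+1)^k$, Lemma~\ref{lem:basic}(2) gives
\[
\EE[T_k(X)\ind_{A^c}]\le q^{-2}\big((m+1)R_h\big)^k=q^{-2+2k/\kappa}.
\]
Adding the two bounds proves (1).

(2) All terms of $\LD(m,k)$ are nonnegative by Lemma~\ref{lem:basic}(1), and $\binom mj\ge(m/j)^j$. So $Y=m|X|$ satisfies $\EE Y^j\le\eps j^j$ for even $2\le j\le k$. By Markov's inequality, $\Pr(Y>ej)\le\eps e^{-j}$ for these $j$.

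Take $A=\{Y\le ek\}$, so that $\Pr(A^c)\le(1+\eps)e^{-k}$. We have $K^{m'}\le e^{Y/6}$. Splitting $A$ into $\{Y\le2e\}$ and the sets $\{ej<Y\le e(j+2)\}$ gives
\[
\EE[K^{m'}\ind_A]\le e^{e/3}\Big(1+\eps\sum_{j=2,4,\dots}e^{-j/2}\Big)\le3+2\eps .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\textbf{SQ implies GFP.} Any $(q,m)$-SQ hard task satisfies
\begin{equation}\label{eq:tail}
\Pr(|X|>1/m)<q^{-2},
\end{equation}
since otherwise the event $\{|X|>1/m\}$ would violate Definition~\ref{def:SQ}. On its complement, $K^{m'}\le e^{m'/m}$.

\medskip\noindent
\textbf{GFP implies SQ.} Apply Proposition~\ref{prop:LD}(1) with the odd number $k=t+1$. Every term of $\LD(m,k)$ is nonnegative, and the term $j=0$ equals $1$. Hence
\[
(m/t)^t\,\EE X^t\le\binom mt\EE X^t\le1+\eps .
\]
If $\Pr(B)\ge s^{-2}$, then Jensen's inequality and the evenness of $t$ give
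\[
\EE\big[\,|X|\,\big|\,B\big]\le\big(s^2\,\EE X^t\big)^{1/t}\le\frac tm\big((1+\eps)s^2\big)^{1/t}.
\]
This is the claim. \qed

\subsection{Proof of Theorem~\ref{thm:lossless}}\label{app:lossless}

Both forward statements follow from one estimate on the upper tail. For $\tau=(g,g')\in G^2$ and a function $F$ of $(u,v)$, write $F^\tau(u,v)=F(gu,g'v)$.

\begin{lemma}\label{lem:upper}
Under the hypotheses of Theorem~\ref{thm:lossless}, let $G$ be any finite $\pi$-preserving group. If $\Pr(B)\ge|G|^2/s^2$, then
\[
\EE\Big[\max_{\tau\in G^2}X_+^\tau\ \Big|\ B\Big]\le\frac{4\Lambda}m .
\]
\end{lemma}

\begin{proof}
Let $A$ be a witness. Then $\max_\tau X_+^\tau\le Y+Z$, where
\[
Y=\max_\tau(X_+\ind_A)^\tau,\qquad Z=\sum_\tau(X_+\ind_{A^c})^\tau .
\]
Pointwise, $(1+Y)^m\le1+\sum_\tau(K^m\ind_A)^\tau$. Each $\tau$ preserves $\pi^2$, so Jensen's inequality gives
\[
\big(1+\EE[Y\mid B]\big)^m\le1+\frac{|G|^2(1+\eps)}{\Pr(B)}\le e^\Lambda .
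\]
Since $\Lambda<m$, it follows that $\EE[Y\mid B]\le e^{\Lambda/m}-1\le2\Lambda/m$. By Lemma~\ref{lem:basic}(2) with $k=1$ and by \eqref{eq:s},
\[
\EE[Z\mid B]\le s^2q^{-2}R_h\le\frac1m\le\frac{2\Lambda}m .\qedhere
\]
\end{proof}

\noindent
\textbf{Part (1).} Put $m'=m/(8\Lambda)$. Fix a query $\phi$, with mean $a_0$ under $\QQ$ and $a_u$ under $\PP_u$, and let $\Delta_u=|a_u-a_0|$. Call $u$ \emph{exposed} if $a_0$ is not a valid answer of $\VSTAT(m')$ for $\PP_u$. In that case $\Delta_u>1/m'$ and $\Delta_u^2>a_u(1-a_u)/m'$, so
\begin{equation}\label{eq:exposed}
\Var_\QQ\phi\le a_0(1-a_0)\le a_u(1-a_u)+\Delta_u<2m'\Delta_u^2 .
\end{equation}

Let $S$ be the set of exposed $u$ for which $a_u-a_0$ has a given sign, and suppose that $\pi(S)\ge1/s$. Let $F=\EE[L_u\mid u\in S]-1$. Lemma~\ref{lem:upper} with the trivial group gives
\[
\|F\|_\QQ^2=\EE[X\mid S\times S]\le\frac1{2m'} .
\]
Hence $\EE[\Delta_u\mid u\in S]=|\langle F,\phi-a_0\rangle_\QQ|\le\sqrt{\Var_\QQ\phi/(2m')}$, which contradicts \eqref{eq:exposed}. So each query exposes a set of prior mass at most $2/s$.

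Let the oracle answer $a_0$ whenever this is valid, and the true mean otherwise. Fix the random bits of the algorithm and consider the $T$ queries it makes under the null. With probability at least $1-2T/s$, none of them exposes $u$, and then the two runs are identical.

\medskip\noindent
\textbf{Part (2).} We claim that Assumption~\ref{ass:corr} implies $|X|\le\max_\tau X_+^\tau$. Fix $(u,v)$ and let $a=\max_\tau X_+^\tau(u,v)$. If $X(u,v)=-b$ with $b>a$, then for large odd $k$,
\[
\sum_\tau X^\tau(u,v)^k\le|G|^2a^k-b^k<0,
\]
which is a contradiction. The claim and Lemma~\ref{lem:upper} give the result.

\medskip\noindent
\textbf{The converse.} Let $Y=m|X|$. Applying \eqref{eq:tail} with runtime $s=e^{y-1}$ gives $\Pr(Y>y)\le e^{2-2y}$ for $1\le y\le\log(eq)$. So $A=\{Y\le\log(eq)\}$ has $\Pr(A^c)\le q^{-2}$, and
\[
\EE[K^m\ind_A]\le\EE[e^Y\ind_A]\le e+\int_1^{\log(eq)}e^y\,e^{2-2y}\,\mathrm dy\le2e .
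\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sqrt}}\label{app:sqrt}

The next lemma is a form of the Johnson bound for a measure. Its proof uses inverse-degree weights, as in the Caro-Wei bound.

\begin{lemma}\label{lem:johnson}
If $R_\infty\le M$, then for every $r>0$,
\[
\Pr\big(X<-\sqrt{2Mr}\big)\le\frac Mr\,\Pr(X>r).
\]
\end{lemma}

\begin{proof}
Write $f_u=L_u-1$, so that $\|f_u\|_\QQ^2\le M$ and $|X|\le M$. Fix $\eta>0$ and define
\begin{gather*}
D(u)=\eta+\pi\{u':X(u,u')>r\},\qquad N(v)=\{u:X(u,v)<-\sqrt{2Mr}\},\\
W(v)=\int_{N(v)}\frac{\pi(\mathrm du)}{D(u)} .
\end{gather*}

We first show that $W(v)\le M/r$. Assume $W(v)>0$, and let $\nu$ be the probability measure on $N(v)$ with density $1/(W(v)D)$ relative to $\pi$. Then $\bar f=\EE_{u\sim\nu}f_u$ satisfies $\langle\bar f,f_v\rangle_\QQ\le-\sqrt{2Mr}$. Therefore
\[
2r\le\|\bar f\|_\QQ^2=\EE_{\nu^2}X\le r+M\,\nu^2(X>r),
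\]
so $\nu^2(X>r)\ge r/M$. On the other hand, the inequality $ab\le(a^2+b^2)/2$ and the symmetry of $X$ give
\[
W(v)^2\,\nu^2(X>r)=\iint_{N(v)^2}\frac{\ind_{X(u,u')>r}}{D(u)D(u')}\,\mathrm d\pi^2\le\int_{N(v)}\frac{D(u)}{D(u)^2}\,\pi(\mathrm du)=W(v).
\]
Together these yield $W(v)\le M/r$.

Now multiply by $D(v)$ and integrate over $v$:
\[
\EE\Big[\ind_{X<-\sqrt{2Mr}}\ \frac{D(v)}{D(u)}\Big]\le\frac Mr\big(\eta+\Pr(X>r)\big).
\]
By symmetry, the ratio on the left may be replaced by $\frac12\big(\frac{D(v)}{D(u)}+\frac{D(u)}{D(v)}\big)$, which is at least $1$. Let $\eta\downarrow0$.
\end{proof}

To prove the theorem, let $r=2\Lambda/m$ and $\theta=\sqrt{2Mr}$. Then $1/m\le r\le2M$, so $\theta\ge r$. Since $\Lambda<m$, we have $(1+r)^m\ge e^\Lambda$. Markov's inequality on a witness gives
\[
\Pr(X>r)\le q^{-2}+(1+\eps)e^{-\Lambda}\le2q^{-2}.
\]
By Lemma~\ref{lem:johnson}, $\Pr(|X|>\theta)\le2(1+M/r)q^{-2}\le6Mm\,q^{-2}$. Let $s=q/(3Mm)$. If $\Pr(B)\ge s^{-2}$, then
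\[
\EE\big[\,|X|\,\big|\,B\big]\le\theta+Ms^2\cdot\frac{6Mm}{q^2}\le\theta+\frac1m\le2\theta=4\sqrt{\frac{M\Lambda}m}.
\]
This is the claim. \qed

\subsection{Proof of Theorem~\ref{thm:exponent}}\label{app:exponent}

\textbf{Lower bounds.} For $\beta>1/2$, Theorem~\ref{thm:sqrt} shows that every $\gamma<1$ is achievable.

For general $\beta$, use Theorem~\ref{thm:main}(2) with $h=\infty$, and let $t$ be the largest even integer with $t\le\kappa-1$. Then $t=(2+o(1))\log q/\log m$, which tends to infinity and is $m^{o(1)}$. With $s=q^\gamma$ we get $m'=m^{1-\gamma-o(1)}$. So every $\gamma<\beta$ is achievable.

\medskip\noindent
\textbf{The bound $\gamma^*\le1/2$.} Let $q\ge2$ and let $\QQ$ be uniform on $b\in\{\pm1\}$. Take two signals, with
\[
L_0=1+b/\sqrt m,\qquad L_1=1-b,\qquad\pi(1)=1/q .
\]
Then $R_\infty=2$. Outside the pair $(1,1)$, which has probability $q^{-2}$, we have $X\le1/m$. So the task is $(q,m,2)$-GFP hard. But $X=-1/\sqrt m$ with probability $2(1-1/q)/q\ge1/q$. Hence the task is not $(\sqrt q,m^{1-\beta})$-SQ hard for $\beta<1/2$ and $m>1$.

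\medskip\noindent
\textbf{The bound $\gamma^*\le4\beta(1-\beta)$.} Fix $\beta<1/2$. Apply Theorem~\ref{thm:rank} with $\ell\to\infty$, any powers $p$ of $2$, and
\[
j=\Big\lceil\frac{\beta\ell}{1-\beta}\Big\rceil,\qquad d=\big\lfloor j+\beta(\ell-j)\big\rfloor+1 .
\]
Then $j/\ell\to\beta/(1-\beta)<1$ and $d/\ell\to2\beta<1$, so $j\le d\le\ell$ for large $\ell$. Also $\log q/\log m=\Theta(\ell)\to\infty$ and $\log q=O(\log^2m)$.

Since $\ell-d<(1-\beta)(\ell-j)$, we have $m^{1-\beta}>p^{\ell-d}$. So the task is not $(2p^{d^2/2},m^{1-\beta})$-SQ hard. Finally,
\[
\frac{\log(2p^{d^2/2})}{\log q}=\frac{d^2+O(1)}{\ell j}\longrightarrow\frac{4\beta^2}{\beta/(1-\beta)}=4\beta(1-\beta).
\]
Thus no $\gamma>4\beta(1-\beta)$ is achievable. \qed

\section{Details on the separations}

\subsection{Proof of Theorem~\ref{thm:rank}}\label{app:rank}

Let $u=(f,\sigma)$ and $v=(f',\sigma')$. Averaging over $y$ and then over $x$ gives
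\begin{equation}\label{eq:Xrank}
X(u,v)=\sigma\sigma'\,\EE_{x,y}\,\psi\big(y\,(f-f')(x)\big)=\sigma\sigma'\,p^{\dim\ker(f-f')-\ell},
\end{equation}
where dimensions are over $\FF_p$. In particular $K(u,u)=2$, so $R_\infty=2$.

A nonzero polynomial $\sum_{i<j}c_ix^{p^i}$ has at most $p^{j-1}$ roots. So $|\cG|=p^{\ell j}=q^2$, and each nonzero element of $\cG$ has a kernel of dimension at most $j-1$.

Suppose that $u\ne v$. If $\sigma=\sigma'$, then $f-f'\in\cG\setminus\{0\}$, and \eqref{eq:Xrank} gives $X\le p^{j-1-\ell}\le1/(2m)$. If $\sigma\ne\sigma'$, then $X<0$. Moreover $\Pr(u=v)=1/(2q^2)$. Hence $\{u\ne v\}$ is a witness with $\EE[K^m\ind_{u\ne v}]\le e^{1/2}<2$, which proves (2). For $h\le\min\{m,2\log_2q\}$ we get $\EE K^h\le e^{1/2}+2^h/(2q^2)<3$, which proves (1).

It remains to choose $w$. A linear map $\FF\to\FF$ with a kernel of dimension $d$ is specified by that kernel and an injective map on the quotient. There are at least $p^{d(\ell-d)}$ subspaces of dimension $d$. So the number of such maps is at least
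\[
p^{d(\ell-d)}\prod_{i=0}^{\ell-d-1}(p^\ell-p^i)\ \ge\ p^{\ell^2-d^2}\Big(1-\sum_{i>d}p^{-i}\Big)\ \ge\ \tfrac12\,p^{\ell^2-d^2}.
\]
The $p^{\ell^2}$ linear maps are partitioned into cosets of $\cG$. Choose $w$ so that at least a fraction $\frac12p^{-d^2}$ of the maps in $w+\cG$ have a kernel of dimension $d$.

With probability $1/2$ we have $\sigma\ne\sigma'$, and given this, $f-f'$ is uniform on $w+\cG$. By \eqref{eq:Xrank},
\[
\Pr\big(X=-p^{d-\ell}\big)\ge\tfrac14\,p^{-d^2}.
\]
This event violates Definition~\ref{def:SQ} with runtime $2p^{d^2/2}$ and any $m'>p^{\ell-d}$, which proves (3). \qed

\subsection{Proof of Proposition~\ref{prop:arc}}\label{app:arc}

We use Denniston's theorem \cite{Denniston}: if $2\le m<P$ are powers of $2$, the projective plane over $\FF_P$ contains a set $W$ of $(m-1)P+m$ points that meets every line in $0$ or $m$ points.

Represent each point of $W$ by a vector in $\FF_P^3$. Let $u$ be uniform on $\FF_P^3$, let $\QQ$ be uniform on $W\times\FF_P$, and let $L_u(w,z)=P\,\ind_{w\cdot u=z}$. Then
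\[
K(u,v)=\frac P{|W|}\,\big|\{w\in W:\ w\cdot(u-v)=0\}\big| .
\]
If $u=v$, which has probability $P^{-3}$, then $K=P$. Otherwise $K$ is $0$ or $Pm/|W|\le m/(m-1)$. Since $(m/(m-1))^m\le4$, the task is $(P^{3/2},m,3)$-GFP hard. Also $\EE K^3\le8+1$, so $\chi_3^2\le8$.

Counting incidences, exactly $|W|(P+1)/m$ of the $P^2+P+1$ lines meet $W$. The number of lines that miss $W$ is therefore $P(P+1-m)/m\ge P^2/(2m)$. Each line arises from $P-1\ge P/2$ values of $u-v$. Hence $\Pr(X=-1)\ge1/(4m)$, and this event violates $(2\sqrt m,m')$-SQ hardness for every $m'>1$. \qed

\end{document}
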